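\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}

\title{\normalsize{\bf ON GROUPS IN WHICH THE VALUES\\ OF AN ARBITRARY WORD ARE ENGEL}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} Let $n$ be a positive integer, $w$ an arbitrary word and $G$ a group in which all $w$-values are $n$-Engel. We define a set $\sigma$ of primes, none exceeding $n2^n$, and prove that $w(G)$ is locally nilpotent if every non-trivial finitely generated subgroup of $G$ has a finite quotient which is not a $\sigma$-group, or if $G$ is residually finite without $\sigma$-torsion. The set $\sigma$ is empty for powers of multilinear commutators and for many other words. We also prove that, for $e=(n2^n)!$, the $e$-th power of any $n$-Engel element of any residually finite group lies in the Hirsch-Plotkin radical.
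\end{abstract}

\section{Introduction}

Given a group-word $w$, the values of $w$ in a group $G$ generate the verbal subgroup $w(G)$. A word is a {\it multilinear commutator} if it is a single variable, or the commutator of two multilinear commutators having no variable in common. Thus $[[x_1,x_2],[x_3,x_4]]$ is of this kind, whereas $[x,y,y]$ and $[x^2,y^2]$ are not. The words in this paper are arbitrary unless the contrary is stated.

Put $[x,_0y]=x$ and $[x,_{i+1}y]=[[x,_iy],y]$. An element $a$ of $G$ is (left) $n$-Engel if $[g,_na]=1$ for all $g\in G$, and it is (left) Engel if this holds with $n$ depending on $g$. We write $HP(G)$ for the Hirsch-Plotkin radical, the largest locally nilpotent normal subgroup of $G$. A group is {\it locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient, and {\it locally indicable} if each of them has an infinite cyclic quotient.

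Wilson \cite{w} showed that a residually finite group all of whose elements are $n$-Engel is locally nilpotent. Bastos, Shumyatsky, Tortora and Tota \cite{BSTT} conjectured that, for every word $w$, the subgroup $w(G)$ is locally nilpotent whenever $G$ is residually finite and all $w$-values are $n$-Engel. They confirmed this for non-commutator words and for $w=v^m$, where $v$ is a multilinear commutator. For $w=v^m$, Shumyatsky, Tortora and Tota then obtained the same conclusion in locally graded groups \cite{STT}, raising the question of arbitrary words, and a stronger one in orderable groups \cite{STTo}. Later work treats commutator-closed sets of Engel elements \cite{BMTT} and right Engel elements \cite{STTi}. These results rest on a theorem of Zelmanov \cite[Theorem 1.1]{ze} in which {\it all} commutators in the generators of a Lie algebra must be ad-nilpotent. For a general word the Engel hypothesis gives no direct information on such commutators.

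Here we treat all words, at the cost of finitely many primes. Call $w$ {\it $p$-admissible} if there are a multilinear commutator $v$ and an integer $m\geq1$ such that, in every finite $p$-group, each $v^m$-value is a $w$-value. Let $\sigma(w,n)$ be the set of primes $p\leq n2^n$ for which $w$ is not $p$-admissible. Our main result is as follows.

\begin{thm}\label{main}
Let $n$ be a positive integer, $w$ an arbitrary word and $\sigma=\sigma(w,n)$. Let $G$ be a group in which all $w$-values are $n$-Engel. Then $w(G)$ is locally nilpotent in each of the following cases:
\begin{enumerate}
\item[$(i)$] every non-trivial finitely generated subgroup of $G$ has a finite quotient which is not a $\sigma$-group;
\item[$(ii)$] $G$ is residually finite and has no element of order $p$ with $p\in\sigma$.
\end{enumerate}
\end{thm}

When $\sigma$ is empty, $(i)$ says precisely that $G$ is locally graded. This happens for $w=v^m$, so the theorem of \cite{STT} is a special case. It also happens for new words, such as all powers of $[x,y]z$, where $z$ is any element of the third lower central term of a free group (Lemma \ref{adm}). For every word, $(ii)$ proves the conjecture of \cite{BSTT} for torsion-free groups.

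The proof gives information on a single Engel element, with no law imposed on the group.

\begin{thm}\label{elem}
Let $a$ be an $n$-Engel element of a group $G$, and let $e=(n2^n)!$.
\begin{enumerate}
\item[$(i)$] If $G$ is residually finite, then $a^e\in HP(G)$. If in addition $G$ has no element of prime order at most $n2^n$, then $a\in HP(G)$.
\item[$(ii)$] If $G$ is locally indicable (for instance, orderable), then $a\in HP(G)$.
\item[$(iii)$] If $G$ is locally graded and $a$ has finite order prime to $e$, then $a\in HP(G)$.
\end{enumerate}
\end{thm}

In particular, the conjecture is always true up to a bounded power.

\begin{cor}
Let $w$ be any word and $e=(n2^n)!$. If $G$ is a residually finite group in which all $w$-values are $n$-Engel, then the verbal subgroup $w^e(G)$ is locally nilpotent.
\end{cor}

The nearest predecessors of Theorem \ref{elem} that we know concern small $n$ and hold in all groups: a $3$-Engel $p$-element $a$ satisfies $a^p\in HP(G)$ \cite{Ab}, and $3$-Engel elements of odd order lie in $HP(G)$ \cite{JT}.

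The heart of the paper is Proposition \ref{ring}, on unipotent Engel elements of associative algebras. Its proof follows the route of Kostrikin and Zelmanov from ad-nilpotent elements to Jordan algebras and then to sandwiches (see \cite[Section 2]{ze}). The new point is to interpolate the Engel identity and extract its term of {\it highest} degree. Zelmanov's theorem itself enters only through Lemma \ref{known} $(iii)$ and is not needed for Theorem \ref{elem}.

The full conjecture is not settled here: we do not know whether the primes in $\sigma(w,n)$ are true exceptions. By Proposition \ref{sigma}, what remains, even for locally graded groups, is a question on finite $p$-groups with $p\leq n2^n$.

\section{The proof}

Since $1$-Engel elements are central, we fix $n\geq2$. All algebras are over an infinite field $K$ whose characteristic is $0$ or greater than $n2^n$. Note that
$$8\leq 4n\leq 2^{n+1}\leq n2^n.$$
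Operators act on the right, commutators are left-normed, and $x\ad y=[x,y]$. An element $s$ of a Lie algebra is a {\it sandwich} if $(\ad s)^2=0$. For subgroups $H$ and $Y$ of a group, $H^Y$ is the subgroup generated by the $Y$-conjugates of $H$.

We begin by listing the known results on which we rely.

\begin{lem}\label{known} Let $G$ be a group and $L$ a Lie algebra.
\begin{enumerate}
\item[$(i)$] If $a\in G$ is Engel and $H\leq G$ is finitely generated, then so is $H^{\l a\r}$. {\rm\cite[Corollary 2]{BSTT}}
\item[$(ii)$] If $G$ satisfies the maximal condition and is generated by Engel elements, then $G$ is nilpotent. {\rm(Baer, \cite[12.3.7]{Rob})}
\item[$(iii)$] Let $v$ be a multilinear commutator and $m\geq1$. If $G$ is residually finite and generated by finitely many Engel elements, and all $v^m$-values are $n$-Engel, then $G$ is nilpotent. {\rm\cite[Proposition 14]{BSTT}}
\item[$(iv)$] If $L$ is generated by finitely many sandwiches, then $L$ is nilpotent. {\rm\cite{KZ}}
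\item[$(v)$] A sum of locally nilpotent ideals of $L$ is locally nilpotent. {\rm\cite{Ha}}
\item[$(vi)$] Let $j\in L$ and $J=\ad j$, and suppose that $J^3=0$. For $x\in L$ and $X=\ad x$ we have
$$J^2XJ^2=0,\qquad (\ad(xJ^2))^2=J^2X^2J^2.$$
The product $\bar x\circ\bar y=\frac12\overline{[x,j,y]}$ makes $L/\ker J^2$ a Jordan algebra, whose quadratic operators are given by $\bar yU_{\bar x}=\frac14\overline{yJ^2X^2}$. {\rm\cite{FGG}}
\end{enumerate}
\end{lem}

The next two lemmas are variants of familiar arguments, the first from Jordan theory and the second modelled on those of Gruenberg and Plotkin for groups.

\begin{lem}\label{jordan}
In Lemma {\rm\ref{known}} $(vi)$, suppose that $j\neq0$ and that $L/\ker J^2$ is nil of bounded index. Then $Kj+LJ^2$ contains a non-zero sandwich.
\end{lem}

\begin{proof}
If $J^2=0$, take $j$. Otherwise let $r\geq2$ be least such that all $r$-th powers in the Jordan algebra vanish, and choose $\bar z=\bar x^{r-1}\neq0$. For any $\bar y$, the subalgebra generated by $\bar x,\bar y$ is special by the Shirshov-Cohn theorem \cite[Chapter I]{Ja}. In an associative envelope, the coefficient of $\lambda$ in $(\bar x+\lambda\bar y)^r=0$ gives $\sum_{i=0}^{r-1}\bar x^i\bar y\bar x^{r-1-i}=0$. Multiplying on the left by $\bar x^{r-1}$ we get $\bar z\bar y\bar z=0$. Hence $U_{\bar z}=0$, that is, $J^2(\ad z)^2J^2=0$. So $zJ^2$ is a non-zero sandwich.
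\end{proof}

If $(\ad x)^{2n-1}=0$, our assumption on $K$ ensures that $\exp(\ad x)$ is an automorphism. A subspace invariant under this automorphism is also invariant under its logarithm $\ad x$.

\begin{lem}\label{ext}
Let $S$ be a locally nilpotent ideal of a Lie algebra $L$ such that $L/S$ is nilpotent. Suppose that $L$ is generated by $S$ and a set $X$ of elements satisfying $(\ad x)^{2n-1}=0$. Then $L$ is locally nilpotent.
\end{lem}

\begin{proof}
For $x\in X$, let $I_x$ be the span of $S$ and of the orbit of $x$ under the group $\l\exp(\ad y)\mid y\in X\r$. This subspace is normalized by $S$ and by $X$, so it is an ideal. Moreover $I_x\subseteq S+Kx+[L,L]$. By Lemma \ref{known} $(v)$ it suffices to show that each $I_x$ is locally nilpotent. We use induction on the class $c$ of $L/S$. If $c\geq2$, then $I_x/S$ has class less than $c$ and the induction hypothesis applies to $I_x$. If $c\leq1$, then $I_x=S+Kx$. As $\ad x$ is nilpotent, any finite subset of $I_x$ lies in $S_0+Kx$ for some finitely generated $\ad x$-invariant subalgebra $S_0$ of $S$. Since $S_0$ is nilpotent and $x$ acts nilpotently on its lower central factors, $S_0+Kx$ is nilpotent.
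\end{proof}

Let $D$ be a derivation of a Lie algebra $L$ with $D^{k+1}=0\neq D^k$, where $1\leq k\leq2n-2$. We shall use the weight filtration of $D$ (compare \cite[1.6]{De}). Write $L$ as a direct sum of Jordan blocks for $D$. Identify a block with basis $v,vD,\dots,vD^l$ with the $l$-th symmetric power $V_l$ of the natural $SL_2(K)$-module, in such a way that $D$ is the raising operator and $vD^i$ has weight $2i-l$. Then $SL_2(K)$ acts on the vector space $L$. Let $L_i$ be the space of weight $i$, and put $W_i=\sum_{r\geq i}L_r$. Thus
$$W_{-k}=L,\qquad W_k=L_k\neq0,\qquad W_{k+1}=0,\qquad L_iD\subseteq L_{i+2}.$$
The element $\theta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ interchanges $L_i$ and $L_{-i}$, and $\theta^2=(-1)^i$ on $L_i$.

\begin{lem}\label{weight}
For $x\in L_i$ and $y\in L_j$, let $[x,y]_0$ be the component of $[x,y]$ in $L_{i+j}$. Then the following hold.
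\begin{enumerate}
\item[$(i)$] $[W_i,W_j]\subseteq W_{i+j}$. Hence $[\ ,\ ]_0$ defines a graded Lie algebra $L^*$ on the space $L$. Moreover $\theta$ is an automorphism of $L^*$.
\item[$(ii)$] If $[L_{-2}D,L_{-k}]_0=0$, then $L_{-k}$ contains a non-zero sandwich of $L^*$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Each component $V_a\otimes V_b\to V_c$ of the bracket commutes with $D$. As $a+b<4n$, the Clebsch-Gordan formula holds over $K$, and $V_a\otimes V_b$ is a direct sum of modules $V_l$. Let $\phi:V_l\to V_c$ commute with $D$ and let $v\in V_l$ have weight $-l$. Since $v\phi D^{l+1}=0$, the weights occurring in $v\phi$ are at least $\max\{-c,c-2l\}$. This number is at least $-l$, with equality only if $c=l$. Therefore $\phi$ does not lower weights, and its weight-preserving part is zero if $c\neq l$ and scalar if $c=l$. This proves the inclusion, and shows that $[\ ,\ ]_0$ is $SL_2(K)$-equivariant.

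$(ii)$ Suppose that $L_{-k}$ contains no non-zero sandwich. For $x,y,z\in L_{-k}$ put
$$\{x,y,z\}=[[x,y\theta]_0,z]_0\in L_{-k}.$$
This is symmetric in $x,z$, because $[x,z]_0=0$. By the grading, $x$ is a sandwich of $L^*$ if and only if $\{x,y,x\}=0$ for all $y$. So we obtain a contradiction once we show that the triple product vanishes.

We have $L_0=Z\oplus L_{-2}D$, where $Z$ is the sum of the blocks $V_0$. Both summands are $\theta$-invariant, and $\theta$ fixes $Z$ pointwise. Let $\zeta(x,y)$ be the component of $[x,y\theta]_0$ in $Z$. By hypothesis $\{x,y,z\}=[\zeta(x,y),z]_0$. From $[x,y\theta]_0\theta=(-1)^{k+1}[y,x\theta]_0$ we get $\zeta(x,y)=(-1)^{k+1}\zeta(y,x)$, and so
$$\{x,y,z\}=(-1)^{k+1}\{y,x,z\}.$$
If $k$ is even, the product is symmetric in one pair of arguments and skew-symmetric in another, so it is zero.

If $k$ is odd, the product is totally symmetric. Fix $x$, and put $zM=\{x,x,z\}$ and $y=xM$. As $\theta$ fixes $\zeta(x,x)$, the map $M$ is a derivation of the triple product. Hence $zM^2=\{x,x,z\}M=2\{x,y,z\}+zM^2$, so $\{x,y,z\}=0$ for all $z$. In particular $yM=0$. Applying $M$ to $\{x,y,z\}=0$ now gives $\{y,y,z\}=0$ for all $z$. Thus $y$ is a sandwich, whence $y=0$. We have shown that $\{x,x,x\}=0$ for all $x$, and by polarization the product is zero.
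\end{proof}

We now bring in the Engel condition. Let $R$ be an associative algebra with $1$, and let $a_1,\dots,a_d\in R$ satisfy
\begin{equation}\label{hyp}
(a_i-1)^n=0\quad\text{and}\quad a_i\text{ is $n$-Engel in the group }\Gamma=\l a_1,\dots,a_d\r
\end{equation}
for all $i$. Put $A_i=\log a_i$, and let $\g$ be the Lie subalgebra of $R$ generated by the $A_i$. Then $A_i^n=0$ and $(\ad A_i)^{2n-1}=0$. Let $t,\ep$ be central indeterminates, and let $E$ be the group of units of $R[t,\ep]$ generated by all $\exp(\lambda A_i)$ with $\lambda\in K[t,\ep]$. Set $h=2^{n+1}$.

\begin{lem}\label{interp} With this notation the following hold.
\begin{enumerate}
\item[$(i)$] Each $a_i$ is $n$-Engel in $E$.
\item[$(ii)$] For every $x\in\g$ there is a product $g_x(t)$ of elements $\exp(\lambda A_i)$, $\lambda\in K[t]$, such that $g_x(t)\equiv\sum_{i=0}^h t^ix^i/i!\pmod{t^{h+1}}$.
\end{enumerate}
\end{lem}

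\begin{proof}
$(i)$ Let $y=\exp(\lambda_1A_{i_1})\cdots\exp(\lambda_rA_{i_r})$, with distinct central indeterminates $\lambda_1,\dots,\lambda_r$. Both $y$ and $y^{-1}$ have degree less than $n$ in each indeterminate, and together they occur at most $2^n$ times in $[y,_na_i]$. So $[y,_na_i]-1$ is a polynomial of degree less than $n2^n$ in each indeterminate. It vanishes at all integer points, since there $y\in\Gamma$. The image of $\mathbb Z$ in $K$ has more than $n2^n$ elements, so the polynomial is zero. Now specialize the indeterminates in $K[t,\ep]$.

$(ii)$ Conjugation by $a_i$ is $\exp(\ad A_i)$. Hence the $\Gamma$-conjugates of $A_1,\dots,A_d$ lie in $\g$, and their span is invariant under all $\ad A_i$. So they span $\g$. Work modulo $t^{h+1}$. Since $h!$ is invertible in $K$, the Baker-Campbell-Hausdorff formula shows that $\exp(t\g[t])$ is a group. Suppose that we have a product $g$ of the required form with
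$$g^{-1}\exp(tx)=\exp(t^ry_r+\dots+t^hy_h),\qquad y_i\in\g;$$
for $r=1$ we can take $g=1$. Write $y_r=\sum\mu_sB_s$, where $\mu_s\in K$ and each $B_s$ is a $\Gamma$-conjugate of some $A_i$. Replacing $g$ by $g\prod\exp(\mu_st^rB_s)$, which again has the required form, we increase $r$. After at most $h$ steps we are done.
\end{proof}

\begin{lem}\label{sand}
Every non-zero quotient $L$ of $\g$ contains a non-zero sandwich.
\end{lem}

\begin{proof}
Suppose not. The group $E$ acts on $\g[t,\ep]$ by conjugation, $\exp(\lambda A_i)$ acting as $\exp(\lambda\ad A_i)$. So it acts on $L[t,\ep]$ by automorphisms, which are polynomials in $t,\ep$ with coefficients in ${\rm End}(L)$. For $x\in L$, we write $g_x(t)$ for the automorphism obtained from Lemma \ref{interp} $(ii)$ and some preimage of $x$. Thus
$$g_x(t)^{\pm1}\equiv\sum_{i=0}^h(\pm t)^i(\ad x)^i/i!\pmod{t^{h+1}}.$$

Let $A$ be a non-zero image of some $A_i$, and put $D=\ad A$ and $\alpha=\exp D$. Then $D^{k+1}=0\neq D^k$ with $2\leq k\leq2n-2$. We use the notation of Lemma \ref{weight}. For $j\in L_k$, the operator $J=\ad j$ raises the filtration by $k$. Hence
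$$J^3=0,\qquad W_{1-k}J^2=0,\qquad LJ^2\subseteq L_k,$$
and $J^2$ is the same whether computed in $L$ or in $L^*$. It follows that $L_k$ contains no non-zero sandwich of $L^*$. Applying $\theta$, we see that
\begin{equation}\label{nosand}
L_{-k}\text{ contains no non-zero sandwich of }L^*.
\end{equation}

Take $x\in L_{-2}$ and $z\in L_{-k}$, and put
$$g=g_x(\ep^2)\,g_z(\ep^k),\qquad \beta=g^{-1}\alpha g,\qquad C=Ag=\sum_i\ep^ic_i.$$
Note that $2k+4\leq h$. For $i\leq2k+4$, the coefficient of $\ep^i$ in $g^{\pm1}$ maps each $W_s$ into $W_{s-i}$, and
\begin{equation}\label{ci}
c_i=\sum_{2r+ks=i}\frac1{r!\,s!}\,A(\ad x)^r(\ad z)^s.
\end{equation}
Since $[A,x]=-xD\in W_0$ and $[A,z]=-zD\in W_{2-k}$, we have $c_i\in W_{2-i}$ for $1\leq i\leq2k+4$. Put $c=c_{k+2}$. Our aim is to show that $c\in W_{1-k}$.

Let $j\in L_k$ and $J=\ad j$. We claim that
\begin{equation}\label{low}
J^2\beta^{\pm1}J^2\equiv\tfrac12\,\ep^{2k+4}J^2(\ad c)^2J^2\pmod{\ep^{2k+5}}.
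\end{equation}
Indeed, $\beta^{\pm1}=\sum_{l=0}^k(\pm1)^l(\ad C)^l/l!$, where $(\ad C)^l=g^{-1}D^lg$. The terms with $l=0,1$ contribute nothing, as $J^4=0$ and $J^2(\ad C)J^2=0$. If $l\geq3$ and $i\leq2k+4$, the coefficient of $\ep^i$ in $g^{-1}D^lg$ maps $L_k$ into $W_{k+2l-i}\subseteq W_{1-k}$, which is killed by $J^2$. For $l=2$ we use the identity $J^2(\ad C)^2J^2=(\ad(CJ^2))^2$. Here $c_0J=[A,j]=-jD=0$, and $c_i\in W_{1-k}$ for $1\leq i\leq k+1$. So $CJ^2\equiv\ep^{k+2}cJ^2\pmod{\ep^{k+3}}$, and (\ref{low}) follows.

Now let $b=g_j(t)$, so that $b^{\pm1}\equiv1\pm tJ+\frac12t^2J^2\pmod{t^{h+1}}$. Define $u_0=b$ and $u_{i+1}=u_i^{-1}\beta^{-1}u_i$. By induction $[b,_i\beta]=\beta^{1-i}u_i\beta^i$ for $i\geq1$. Lemma \ref{interp} $(i)$ gives $[b,_n\beta]=1$, so $u_n=\beta^{-1}$ does not involve $t$. On the other hand, $u_n$ is a product of $2^n$ factors $b^{\pm1}$, with one factor $\beta^{\pm1}$ between any two consecutive ones. Taking the coefficient of $t^h$, we obtain
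$$J^2\beta^{\pm1}J^2\beta^{\pm1}\cdots\beta^{\pm1}J^2=0$$
for a certain choice of signs, with $N=2^n-1$ factors $\beta^{\pm1}$. By (\ref{low}), the coefficient of $\ep^{(2k+4)N}$ in this equation yields
\begin{equation}\label{nil}
J^2\big((\ad c)^2J^2\big)^N=0\qquad\text{for every }j\in L_k.
\end{equation}

Let $c^*$ be the component of $c$ in $L_{-k}$, and let $Y$ be its adjoint operator in $L^*$. On $L_k$ the operators $(\ad c)^2$ and $Y^2$ agree modulo $W_{1-k}$. Hence (\ref{nil}) gives $(Y^2J^2)^{N+1}=0$. By the grading, $Y^3=0$, and every element of the Jordan algebra $L^*/\ker Y^2$ is represented by some $j\in L_k$. Its $(2N+3)$-th power is represented by $4^{-N-1}j(Y^2J^2)^{N+1}=0$. Since $Kc^*+L^*Y^2\subseteq L_{-k}$, Lemma \ref{jordan} and (\ref{nosand}) force $c^*=0$. Thus $c\in W_{1-k}$.

The same is true with $\lambda x,\mu z$ in place of $x,z$, for all $\lambda,\mu\in K$. As $K$ is infinite, we may take the coefficient of $\lambda\mu$ in (\ref{ci}) for $i=k+2$, and we find that $[A,x,z]\in W_{1-k}$. In other words $[xD,z]_0=0$. Now Lemma \ref{weight} $(ii)$ contradicts (\ref{nosand}).
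\end{proof}

\begin{pro}\label{ring}
If $a_1,\dots,a_d\in R$ satisfy {\rm(\ref{hyp})}, then all sufficiently long products of the elements $a_i-1$ are zero.
\end{pro}

\begin{proof}
Suppose that $\g$ is not nilpotent. Each term of its lower central series is finitely generated as an ideal. So, by Zorn's Lemma, $\g$ has a non-nilpotent quotient $L$ all of whose proper quotients are nilpotent. Let $S$ be the span of the sandwiches of $L$. It is invariant under the automorphisms $\exp(\ad A_i)$, so it is an ideal. It is non-zero by Lemma \ref{sand}, and locally nilpotent by Lemma \ref{known} $(iv)$. Lemma \ref{ext} now shows that $L$ is nilpotent, a contradiction.

Thus $\g$ is nilpotent. Regard $R$ as an abelian Lie algebra on which $\g$ acts by right multiplication. By Lemma \ref{ext}, the semidirect sum of $R$ and $\g$ is locally nilpotent. In particular, $1\in R$ and $A_1,\dots,A_d\in\g$ generate a nilpotent subalgebra, so all long products of the $A_i$ vanish in $R$. Finally, $a_i-1$ is a polynomial in $A_i$ without constant term.
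\end{proof}

We can now return to groups. In the following theorem, the assertion for small primes comes from the case of characteristic zero.

\begin{thm}\label{finite}
Let $P$ be a finite $p$-group generated by $n$-Engel elements $a_1,\dots,a_d$. Put $C=P$ if $p>n2^n$. Otherwise put $C=\l a_1^q,\dots,a_d^q\r^P$, where $q$ is the least power of $p$ with $q\geq n$. Then the nilpotency class of $C$ is bounded in terms of $d$ and $n$ only.
\end{thm}

\begin{proof}
Let $\Gamma$ be the group on generators $x_1,\dots,x_d$ defined by the relations $[g,_nx_i]=1$, where $g$ runs over all words in the generators. Let $R$ be the quotient of $\mathbb Z\Gamma$ by the ideal generated by the $(x_i-1)^n$, and let $I$ be the image of the augmentation ideal. As an ideal, $I^c$ is generated by the finitely many products of $c$ elements $x_i-1$. Proposition \ref{ring}, applied to $R\otimes\mathbb Q$, therefore gives positive integers $M$ and $c$ with $MI^c=0$. In particular $I^c\subseteq\ell R$ for all primes $\ell$ not dividing $M$. Next apply the proposition to $R\otimes\overline{\mathbb F}_\ell$, for the finitely many primes $\ell>n2^n$ dividing $M$. After enlarging $c$, we have
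$$MI^c=0,\qquad I^c\subseteq\ell R\quad\text{for all primes }\ell>n2^n.$$
The numbers $M$ and $c$ depend only on $d$ and $n$.

Let $V$ be an abelian quotient of two normal subgroups of $P$, written additively. Since the $a_i$ are $n$-Engel, $V$ is an $R$-module, with $x_i$ acting as $a_i$. Every submodule $U$ satisfies $[U,_cC]\leq pU$. For $p>n2^n$ this follows from $I^c\subseteq pR$. For the other primes it holds because $a_i^q-1$ acts on $U/pU$ as $(a_i-1)^q=0$, so that $C$ centralizes $U/pU$. Furthermore, the $p$-group $[V,_cC]\leq VI^c$ is killed by $M$, and hence by $p^M$. Consequently $[V,_rC]=0$, where $r=c(M+1)$.

Take $V=\gamma_{r+1}(C)/\gamma_{2r+2}(C)$. We obtain $\gamma_{2r+1}(C)=\gamma_{2r+2}(C)$, so the nilpotent group $C$ has class at most $2r$.
\end{proof}

To go beyond residually finite groups we argue, as in \cite{BSTT,STT}, that a suitable residual is finitely generated. The next lemma does this without any assumption on word values.

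\begin{lem}\label{kernel}
Let $N$ be a normal subgroup of a group $H$ such that $H/N$ is nilpotent. Suppose that $H$ is generated by a finite subset of $N$ and finitely many Engel elements $a_1,\dots,a_d$. Then $N$ is finitely generated.
\end{lem}

\begin{proof}
We use induction on the Hirsch length of $Q=H/N$. If $Q$ is finite, the claim is clear. Otherwise we may assume that the images of $a_1,\dots,a_r$ form a basis of $(Q/Q')\otimes\mathbb Q$, where $r\geq1$. As $Q$ is nilpotent, $H_0=\l N,a_1,\dots,a_r\r$ has finite index in $H$. So $H_0=\l X,a_1,\dots,a_r\r$ for some finite subset $X$ of $N$. Set
$$H_1=\l X,a_1,\dots,a_{r-1}\r^{\l a_r\r}.$$
Then $H_1$ is normal in $H_0=H_1\l a_r\r$. By Lemma \ref{known} $(i)$ it is finitely generated, and hence generated by finitely many elements of $N$ and finitely many Engel elements. There is a homomorphism $H_0\to\mathbb Q$ which kills $N,a_1,\dots,a_{r-1}$ and sends $a_r$ to $1$. Its kernel must be $H_1$. Thus $N\leq H_1$, and $H_1/N$ has smaller Hirsch length than $Q$. The induction hypothesis applies to $H_1$.
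\end{proof}

\begin{pro}\label{sigma}
Let $H$ be a group generated by $n$-Engel elements $a_1,\dots,a_d$. Let $\sigma$ be a set of primes not exceeding $n2^n$, and let $f$ be the $\sigma$-part of $(n2^n)!$. Suppose that, for each prime $p\leq n2^n$ outside $\sigma$, the finite $p$-quotients of $H$ have bounded class.
\begin{enumerate}
\item[$(i)$] If every non-trivial finitely generated subgroup of $H$ has a finite quotient which is not a $\sigma$-group, then $H$ is nilpotent.
\item[$(ii)$] If $H$ is residually finite, then $\l a_1^f,\dots,a_d^f\r^H$ is nilpotent.
\item[$(iii)$] If $H$ is residually finite and has no element of order $p$ with $p\in\sigma$, then $H$ is nilpotent.
\end{enumerate}
\end{pro}

\begin{proof}
By Theorem \ref{finite} and the hypothesis, there is a common bound for the classes of all finite $p$-quotients of $H$ with $p\notin\sigma$.

$(i)$ Let $N$ be the intersection of the kernels of these quotients. Then $H/N$ is nilpotent, so $N$ is finitely generated by Lemma \ref{kernel}. Suppose that $N\neq1$. Then $N$ has a normal subgroup $N_1$ of finite index divisible by a prime $p\notin\sigma$. Since $N$ has only finitely many subgroups of each finite index, we can take $N_1$ characteristic. The group $H/N_1$ satisfies the maximal condition. By Lemma \ref{known} $(ii)$ it is nilpotent, and hence residually finite. An element of order $p$ in $N/N_1$ therefore survives in a finite nilpotent quotient of $H$, and so in a finite $p$-quotient. This contradicts the definition of $N$.

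$(ii)$ Finite quotients of $H$ are nilpotent by Lemma \ref{known} $(ii)$, so $H$ embeds in the Cartesian product of its finite quotients of prime-power order. For $p\in\sigma$, the number $q$ of Theorem \ref{finite} is at most $\max\{p,n^2\}\leq n2^n$ and hence divides $f$. Thus the images of $\l a_1^f,\dots,a_d^f\r^H$ in all these quotients have bounded class.

$(iii)$ Let $N=\l a_1^f,\dots,a_d^f\r^H$ have class at most $c$, where $c\geq1$. Let $B$ be either $C_H(N)$ or an upper central factor of $N$. Then $B$ has no $\sigma$-torsion, because in a nilpotent group this property passes from the centre to all upper central factors. Also $a_i^f$ centralizes $B$. If $a_i$ did not, the Engel condition would give $x\in B$ with $[x,a_i]\neq1$ and $[x,a_i,a_i]=1$. But then $[x,a_i]^f=[x,a_i^f]=1$, which is impossible. So $H$ centralizes $B$. It follows that $N\leq Z_c(H)$ and $C_H(N)\leq Z(H)$. Since $\gamma_c(H)$ centralizes $Z_c(H)$, we conclude that $\gamma_{c+1}(H)=1$.
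\end{proof}

Clearly $v^m$ is $p$-admissible for all $p$. So is any non-commutator word, since its values include all $m$-th powers for some $m\geq1$. The word $[x^r,y^s]$ is $p$-admissible when $p$ does not divide $rs$. The further examples announced in the introduction come from a standard successive approximation.

\begin{lem}\label{adm}
Let $F$ be a free group and $u\in F'\setminus\gamma_3(F)(F')^p$. Then $u^m$ is $p$-admissible for every $m\geq1$.
\end{lem}

\begin{proof}
It is enough to show that $[g,g']$ is a $u$-value in any finite $p$-group $P=\l g,g'\r$. Setting all but two suitable variables equal to $1$, we may assume that $u=u(x_1,x_2)\equiv[x_1,x_2]^s$ modulo $\gamma_3(F)$, with $s$ prime to $p$. Put $x=g^r$ and $y=g'$, where $rs\equiv1\pmod{|P|}$. Then $u(x,y)\equiv[g,g']$ modulo $\gamma_3(P)$. Suppose that generators $x,y$ of $P$ satisfy this congruence modulo $\gamma_{i+1}(P)$, where $i\geq2$. For $x',y'\in\gamma_i(P)$ we have
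$$u(xx',yy')\equiv u(x,y)\,([x',y][x,y'])^s\pmod{\gamma_{i+2}(P)},$$
and the last factor ranges over all of $\gamma_{i+1}(P)/\gamma_{i+2}(P)$. So suitable generators $xx',yy'$ satisfy the congruence modulo $\gamma_{i+2}(P)$. The lemma follows by induction.
\end{proof}

It remains to deduce the two theorems of the introduction.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $H$ be generated by finitely many $w$-values of $G$. We must show that $H$ is nilpotent. Let $p\leq n2^n$ be a prime outside $\sigma$, and choose $v$ and $m$ as in the definition of $p$-admissibility. Every finite $p$-quotient of $H$ satisfies the law $[y,_nw]\equiv1$, and hence the law $[y,_nv^m]\equiv1$, where $y$ is a new variable. So does $H/R_p$, where $R_p$ is the intersection of the kernels of these quotients. By Lemma \ref{known} $(iii)$, $H/R_p$ is nilpotent. Thus $H$ and $\sigma$ satisfy the hypothesis of Proposition \ref{sigma}, and parts $(i)$ and $(iii)$ of that proposition complete the proof.
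\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{elem}]
An element lies in $HP(G)$ if and only if any finitely many of its conjugates generate a nilpotent subgroup. Let $H$ be generated by finitely many conjugates of $a$. If $\sigma$ consists of all primes not exceeding $n2^n$, the hypothesis of Proposition \ref{sigma} on $p$-quotients is vacuous and $f=e$. Parts $(ii)$ and $(iii)$ of the proposition then give assertion $(i)$. Part $(i)$ gives assertion $(ii)$, since an infinite cyclic group has quotients of every prime order. Finally, if the order of $a$ is finite and prime to $e$, then $H$ has no non-trivial finite $p$-quotient with $p\leq n2^n$. So we may apply Proposition \ref{sigma} $(i)$ with $\sigma$ empty, and assertion $(iii)$ follows.
\end{proof}

\end{document}
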